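# On the classification of Lagrangian 2-forms for generating PDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each lattice equation of the Adler–Bobenko–Suris (ABS) list is accompanied by a system of PDEs in its lattice parameters. Xenitidis, Nijhoff and Lobb showed that these systems derive from closed Lagrangian 2-forms. We prove the converse. We consider 2-forms with one principal field and arbitrary holomorphic dependence on its first derivatives, having a non-degenerate pole where two independent variables coincide. Such a 2-form is closed if and only if it is locally equivalent to one of six explicit normal forms. These are exactly the Lagrangians of the ABS list, with the lattice coordinates replaced by arbitrary functions of one variable. No polynomial form, covariance, Lax pair or underlying lattice equation is assumed.

**Keywords:** Lagrangian multiforms, closure relation, generating PDEs, classification

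## 1. Introduction

A lattice equation is multidimensionally consistent if copies of it can be imposed without conflict on all coordinate planes of a larger lattice (Nijhoff & Walker 2001; Bobenko & Suris 2002). This property is restrictive enough to be used for classification. For affine-linear quadrilateral equations with the symmetries of the square and the tetrahedron property, it leads to the list of Adler, Bobenko & Suris (2003), whose principal members are H1–H3 and Q1–Q4. Lobb & Nijhoff (2009) found its variational counterpart: the Lagrangians of the copies form a 2-form which is closed on solutions.

The same phenomenon occurs for differential equations whose independent variables are the lattice parameters $\alpha_i$. The first example was the generating PDE of the KdV hierarchy (Nijhoff, Hone & Joshi 2000), with Lagrangian

$$
\frac{\alpha_i-\alpha_j}{2}\,\frac{(\partial_i\partial_ju)^2}{\partial_iu\,\partial_ju}+\frac{1}{2(\alpha_i-\alpha_j)}\Big(n_j^2\frac{\partial_iu}{\partial_ju}+n_i^2\frac{\partial_ju}{\partial_iu}\Big). \tag{1.1}
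$$

Tsoubelis & Xenitidis (2009) attached a system of this kind to every ABS equation. Xenitidis, Nijhoff & Lobb (2011), cited below as XNL, gave one Lagrangian formula for all these systems and proved its closure relation.

Later work has added examples and sharpened the formalism. The multiform Euler–Lagrange (EL) equations were derived by Suris & Vermeeren (2016), and expressed through variations of $\mathrm d\mathcal L$ by Sleigh, Nijhoff & Caudrelier (2023). Caudrelier, Stoppato & Vicedo (2024) deduced closure from the classical Yang–Baxter equation for a large family of hierarchies. Ferapontov & Vermeeren (2025) factorized $\mathrm d\mathcal L$ for (1.1), for a deformation of it and for a related first-order form. Nijhoff, Zhang & Zhang (2026) constructed 2-forms for the generating PDEs of the Landau–Lifschitz and Krichever–Novikov hierarchies. Each of these constructions starts from a known system or a known $r$-matrix. To our knowledge, it has not been determined which Lagrangians of this type can be closed.

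We answer this question for the class

$$
\mathcal L_{ij}=q_i\,\partial_jp_i-q_j\,\partial_ip_j-K_{ij}(\alpha_i,\alpha_j,u,q_i,q_j,p_i-p_j),\qquad q_i=\partial_iu, \tag{1.2}
$$

where the $K_{ij}$ are arbitrary functions with a non-degenerate pole at $\alpha_i=\alpha_j$. The class contains (1.1), after a Legendre transformation, and all the continuous 2-forms of XNL. We show that closure holds if and only if, up to changes of variables,

$$
K_{ij}=(q_i+\nu_i\partial_{p_i})(q_j+\nu_j\partial_{p_j})\,f(\alpha_i-\alpha_j,u,p_i-p_j),
$$

where the $\nu_i(\alpha_i)$ are arbitrary and $f$ is one of six functions. The six cases correspond to Q4, $\mathrm{Q3}_{\delta\ne0}$, Q2, $\mathrm{Q3}_{\delta=0}$, $\mathrm{Q1}_{\delta\ne0}$ and $\mathrm{Q1}_{\delta=0}$. Thus the type Q list is recovered from the closure relation of a continuous variational problem.

The proof borrows two ideas from the theory of $r$-matrices. Extracting an invariant from the pole goes back to Belavin & Drinfeld (1982). The functional equation that remains at the end is the $\mathfrak{sl}_2$ case of Felder's (1995) classical dynamical Yang–Baxter equation. Etingof & Varchenko (1998) classified its solutions in difference form over a Cartan subalgebra, and five of our six functions correspond to their list. In those works a simple Lie algebra is part of the data. Here no Lie algebra is given, and the main step is to show that closure produces one.

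Section 2 reduces closure to a functional equation. Section 3 derives the $\mathfrak{sl}_2$ symmetry, and Section 4 proves the classification. Section 5 locates the ABS Lagrangians in it. Two lemmas are proved in the appendices.

## 2. Lagrangian 2-forms and the closure relation

Let $u,p_1,\dots,p_N$ be functions of $\alpha=(\alpha_1,\dots,\alpha_N)$, with $N\ge3$. The indices $i,j,\ell$ are always distinct. We write $\partial_i$ for the total derivative with respect to $\alpha_i$, and put

$$
q_i=\partial_iu,\qquad x_i=(q_i,p_i),\qquad \alpha_{ij}=\alpha_i-\alpha_j,\qquad \nabla_i=\partial_{\alpha_i}+q_i\partial_u .
$$

In an expression with indices $i,j$ we abbreviate $w=p_i-p_j$ and $a=\alpha_{ij}$. A dot denotes $\partial_u$. A prime denotes $\partial_w$, or the derivative of a function of one variable. We set $\{A,B\}_i=A_{q_i}B_{p_i}-A_{p_i}B_{q_i}$, and $\{\,,\}$ is the sum of these brackets.

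All functions are holomorphic and all statements are local. We shrink domains freely to avoid the zeros of functions that do not vanish identically.

Consider $\mathcal L=\sum_{i<j}\mathcal L_{ij}\,\mathrm d\alpha_i\wedge\mathrm d\alpha_j$ with

$$
\mathcal L_{ij}=q_i\,\partial_jp_i-q_j\,\partial_ip_j-K_{ij}(\alpha,u,q_i,q_j,w),\qquad K_{ji}=-K_{ij}. \tag{2.1}
$$

For the moment $K_{ij}$ may depend on all the $\alpha$'s. Up to an exact form, (2.1) equals

$$
-w\,\partial_i\partial_ju-K_{ij}. \tag{2.2}
$$

Hence any scalar Lagrangian $L_{ij}(\alpha,u,q_i,q_j,\partial_i\partial_ju)$ that is nonlinear in its last argument takes this form after a Legendre transformation.

**Proposition 2.1.** *Put $E_{ij}=E_{ji}=\partial_i\partial_ju+\partial_{p_i}K_{ij}$ and $P_{ij}=\partial_jp_i-\partial_{q_i}K_{ij}$. Then, identically,*

$$
\partial_\ell\mathcal L_{ij}+\partial_i\mathcal L_{j\ell}+\partial_j\mathcal L_{\ell i}=\sum_{\rm cyc}E_{ij}\,(P_{j\ell}-P_{i\ell})+Y_{ij\ell}, \tag{2.3}
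$$

*where*

$$
Y_{ij\ell}=\sum_{\rm cyc}\Big(\{K_{ij},K_{i\ell}\}_i-\nabla_\ell K_{ij}\Big). \tag{2.4}
$$

*Proof.* The second derivatives of the $p$'s cancel. The terms containing derivatives of $x_i$ are

$$
\partial_\ell q_i\,\partial_jp_i-\partial_jq_i\,\partial_\ell p_i-\partial_{x_i}K_{ij}\cdot\partial_\ell x_i+\partial_{x_i}K_{i\ell}\cdot\partial_jx_i .
$$

They equal $E_{i\ell}P_{ij}-E_{ij}P_{i\ell}+\{K_{ij},K_{i\ell}\}_i$. The remaining terms are $-\nabla_\ell K_{ij}$ and its cyclic images. Summation gives (2.3). ∎

Varying (2.3) with respect to $\partial_\ell p_i$ and $\partial_i\partial_ju$ gives the equations

$$
E_{ij}=0,\qquad P_{i\ell}=P_{j\ell}. \tag{2.5}
$$

**Definition 2.2.** The 2-form $\mathcal L$ is *closed* if $\mathrm d\mathcal L$ vanishes by virtue of (2.5), with no relation imposed on $\alpha,u,x_1,\dots,x_N$.

By (2.3), closure means that all $Y_{ij\ell}$ vanish. In that case $\mathrm d\mathcal L$ has a double zero on (2.5), and (2.5) is the full system of multiform EL equations.

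We call two 2-forms *equivalent* if they are related, up to exact forms, by the following transformations. The new $K_{ij}$ are read off from (2.2).

**(T1)** The shift $p_i\to p_i+g_i$, where $g_i=\partial_{q_i}G_i(\alpha,u,q_i)$. It replaces $K_{ij}$ by
$$
K_{ij}(w+g_i-g_j)-\nabla_jG_i+\nabla_iG_j .
$$

**(T2)** The point transformation $u=U(\alpha,v)$, $p_i=\hat p_i/U_v$. With $\hat q_i=\partial_iv$, it replaces $K_{ij}$ by
$$
K_{ij}+w\,\big(U_{vv}\hat q_i\hat q_j+U_{v\alpha_i}\hat q_j+U_{v\alpha_j}\hat q_i+U_{\alpha_i\alpha_j}\big). \tag{2.6}
$$

**(T3)** The change $\alpha_i=T(\hat\alpha_i)$, with the same function $T$ for all $i$.

**(T4)** Multiplication of $\mathcal L$ and all $p_i$ by a non-zero constant.

Each of these multiplies $E_{ij}$ by a non-zero factor. Since $\mathrm d\mathcal L$ reduces to $Y$ when all $E_{ij}$ vanish, each preserves closure.

Suppose that $K_{ij}$ is affine in each of $q_i,q_j$, and let $f$ be the coefficient of $q_iq_j$. Then (T3) leaves $f$ unchanged. Shifts by $g_i(\alpha,u)$ and transformations (T2) act, respectively, by

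$$
f\mapsto f(w+g_i-g_j)-\dot g_i+\dot g_j,\qquad f\mapsto U_v^2\,f(w/U_v)+w\,U_{vv}/U_v . \tag{2.7}
$$

**Definition 2.3.** Let all $\alpha_i$ range over one disc, $u$ over a disc and $x_i$ over a bidisc $M_i$. We call $\mathcal L$ *non-degenerate* if the following conditions hold for every pair $i,j$.

1. $K_{ij}$ depends on $\alpha$ only through $\alpha_i,\alpha_j$, and is holomorphic except for a pole on the diagonal:
$$
K_{ij}=\alpha_{ij}^{-m_{ij}}\big(\Omega_{ij}(\alpha_j,u,x_i,x_j)+O(\alpha_{ij})\big),\qquad m_{ij}\ge1 .
$$
2. The determinant $\Delta_{ij}=\det\big(\partial^2\Omega_{ij}/\partial x_i\partial x_j\big)$ is not constant in $(x_i,x_j)$.

No relation between the functions $K_{ij}$ for different pairs is assumed.

**Remark 2.1.** Neither the pole nor condition 2 can be dropped from the classification. Without a pole, arbitrary functions $K_{ij}(w)$ satisfy $Y=0$. The choice $K_{ij}=((q_i-q_j)^2+w^2)/(2\alpha_{ij})$ also satisfies $Y=0$. It has $\Delta_{ij}=1$, and its equations (2.5) are linear. □

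## 3. Poles and $\mathfrak{sl}_2$ symmetry

For functions of $p$, put $[v,\tilde v]=v\tilde v'-v'\tilde v$. If $c$ and $\nu$ are constants, the operator $\rho=q-c+\nu\partial_p$ satisfies

$$
\{\rho v,\rho\tilde v\}=\rho\,[v,\tilde v]. \tag{3.1}
$$

The solutions of $v'''=\lambda^2v'$ form a Lie algebra $\mathfrak v_\lambda\cong\mathfrak{sl}_2$. Its Killing form is proportional to $v'^2-2vv''+\lambda^2v^2$. The invariant elements of $\mathfrak v_\lambda\otimes\mathfrak v_\lambda$ are the multiples of $\omega_\lambda(p_i-p_j)$, where

$$
\omega_\lambda(w)=(\cosh\lambda w-1)/\lambda^2,\qquad \omega_0(w)=w^2/2 .
$$

**Proposition 3.1.** *Let $\mathcal L$ be closed and non-degenerate. Then all the poles are simple. After a shift with $G_i=G_i(\alpha_i,u,q_i)$ and a change $u=U(v)$, their residues are*

$$
\Omega_{ij}=\kappa\,\rho_i\rho_j\,\omega_\lambda(w)+\epsilon_{ij},\qquad \rho_i=q_i-c_i+\nu_i\partial_{p_i},\qquad \lambda\in\{0,1\}. \tag{3.2}
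$$

*Here $\kappa\ne0$, $c_i$, $\nu_i$ and $\epsilon_{ij}$ are functions of $u$ and of the common value of $\alpha_i=\alpha_j$.*

The proof rests on the following lemma, which is established in Appendix A.

**Lemma 3.2.** *Let $\Omega$ be a function on $M_i\times M_j$ with $\det(\partial^2\Omega/\partial x_i\partial x_j)\not\equiv0$. Let $\mathfrak s$ be the Lie algebra of pairs $(\phi(x_i),\psi(x_j))$, each entry taken modulo constants, such that $\{\Omega,\phi+\psi\}=0$. Then both projections of $\mathfrak s$ are injective, and $\dim\mathfrak s\le3$.*

We write $\mathfrak s_{ij}$ for the algebra of $\Omega_{ij}$. It contains $(q_i,q_j)$, because $\Omega_{ij}$ depends on $p_i,p_j$ only through $w$.

*Proof of Proposition 3.1.*

*Step 1: relations at the poles.* The leading coefficient of $Y_{ij\ell}$ at $\alpha_i=\alpha_j$ gives

$$
\{\Omega_{ij},\,K_{i\ell}+K_{j\ell}\}=q_\ell\,\dot\Omega_{ij}\qquad(\alpha_i=\alpha_j). \tag{3.3}
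$$

Now let $\alpha_\ell\to\alpha_i$. If $m_{i\ell}>m_{j\ell}$, then $(\Omega_{i\ell},0)\in\mathfrak s_{ij}$. By Lemma 3.2, $\Omega_{i\ell}$ would be independent of $x_i$, which is excluded. So all the orders equal one number $m$, and

$$
\big(\Omega_{i\ell}(\cdot,z),\,\Omega_{j\ell}(\cdot,z)\big)\in\mathfrak s_{ij}\qquad\text{for all }z\in M_\ell . \tag{3.4}
$$

In Steps 2–5 we fix generic values of $u$ and of $\alpha_1=\dots=\alpha_N$.

*Step 2: one function space for each index.* Let $R_{ij}$ be the span, modulo constants, of the differences $\Omega_{ij}(\cdot,z)-\Omega_{ij}(\cdot,\tilde z)$ on $M_i$. By (3.4) its dimension is at most 3. Since $\Delta_{ij}\not\equiv0$, it contains two functionally independent elements.

Take points $z_s\in M_\ell$ and numbers $t_s$ with $\sum t_s=0$. The functional $\phi\mapsto\sum t_s\phi(z_s)$ annihilates $R_{\ell i}$ exactly when $\sum t_s\Omega_{i\ell}(\cdot,z_s)$ is constant. By (3.4) and Lemma 3.2, this happens exactly when $\sum t_s\Omega_{j\ell}(\cdot,z_s)$ is constant. Hence $R_{\ell i}=R_{\ell j}$, and we denote this space by $R_\ell$.

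*Step 3: the algebra.* Let $\mathfrak r\subset\mathfrak s_{ij}$ be spanned by the differences of the pairs (3.4). It projects isomorphically onto $R_i$ and onto $R_j$. For $(\phi,\psi)\in\mathfrak s_{ij}$, the function $\{\Omega_{ij},\phi\}=-\{\Omega_{ij},\psi\}$ is a derivative of $\Omega_{ij}$ in $x_j$, so it lies in $R_i$ for each $x_j$. Therefore $\mathfrak r$ is an ideal of $\mathfrak s_{ij}$.

Modulo functions of one point, $\Omega_{ij}$ is a non-degenerate invariant tensor in $R_i\otimes R_j\cong\mathfrak r\otimes\mathfrak r$. So the adjoint and coadjoint representations of $\mathfrak r$ are isomorphic, and the centre $\mathfrak z$ satisfies

$$
\dim\mathfrak z+\dim[\mathfrak r,\mathfrak r]=\dim\mathfrak r\le3 .
$$

A non-abelian algebra of dimension at most 3 with $\mathfrak z\ne0$ has $\dim\mathfrak r=3$ and $\dim\mathfrak z=\dim[\mathfrak r,\mathfrak r]=1$, which violates this equality. Hence $\mathfrak r$ is either abelian or perfect, and in the second case it is $\mathfrak{sl}_2$.

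Suppose that $\mathfrak r$ is abelian. Two independent elements of $R_i$ then have a non-zero constant bracket, and every other element is affine in these two. The same holds for $R_j$. In these coordinates $\Omega_{ij}$ is bilinear up to functions of one point, so $\Delta_{ij}$ is constant. This is excluded, and we conclude that $\mathfrak s_{ij}=\mathfrak r\cong\mathfrak{sl}_2$.

*Step 4: the order of the pole.* The algebra $R_i\cong\mathfrak{sl}_2$ lifts uniquely to a Lie algebra of functions on $M_i$. Let $S_i(x_i)\in R_i$ be dual to evaluation at $x_i$ under the Killing form. Let $\theta_{ij}:R_j\to R_i$ be the isomorphism whose graph is $\mathfrak s_{ij}$. Invariance gives

$$
\Omega_{ij}=\kappa_{ij}\langle S_i,\theta_{ij}S_j\rangle+\epsilon_{ij}.
$$

There are no further terms depending on one point: their brackets with the algebra would be constant, and hence zero because $\mathfrak{sl}_2$ is perfect.

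Relation (3.4) becomes $\kappa_{i\ell}\theta_{i\ell}=\kappa_{j\ell}\theta_{ij}\theta_{j\ell}$. Proportional isomorphisms of $\mathfrak{sl}_2$ are equal. So $\kappa_{i\ell}=\kappa_{j\ell}$, and the $\theta$'s identify all the $R_i$ with one algebra. Also $\kappa_{ji}=(-1)^{m+1}\kappa_{ij}$. As there are at least three indices, $m$ is odd and all $\kappa_{ij}$ coincide.

The part of $Y_{ij\ell}$ of degree $-2m$ in the differences of the $\alpha$'s is now a non-zero multiple of

$$
\langle S_i,[S_j,S_\ell]\rangle\,\frac{\alpha_{ij}^m+\alpha_{j\ell}^m+\alpha_{\ell i}^m}{(\alpha_{ij}\alpha_{j\ell}\alpha_{\ell i})^m}.
$$

It vanishes only if $m=1$.

*Step 5: the realization.* The functions $q_i$ correspond to one non-zero element of $\mathfrak{sl}_2$. Up to automorphisms, such elements are classified by their Killing square. We can therefore identify the algebra with some $\mathfrak v_\lambda$ so that this element is the function $1$.

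Let $\hat v$ be the function on $M_i$ that represents $v\in\mathfrak v_\lambda$. Then $\hat1=q_i-c_i$, and $\partial_{p_i}\hat v=\{\hat 1,\hat v\}$ represents $v'$. Consequently

$$
\hat v=(q_i-c_i)\,v(p_i)+A(q_i)\,v'(p_i)+B(q_i)\,v''(p_i).
$$

The Casimir function $A^2-2(q_i-c_i)B-\lambda^2B^2$ commutes with all $\hat v$, so it is a constant $\nu_i^2$. A translation of $p_i$ moves $(A,B)$ along this conic with velocity $(q_i-c_i+\lambda^2B,\,A)$. For generic $q_i$ the action is transitive. A shift of $p_i$ depending on $q_i$ thus gives $A=\nu_i$ and $B=0$, that is, $\hat v=\rho_iv$.

All choices made so far are holomorphic in the parameters near a generic point. We obtain (3.2), except that $\lambda$ may still depend on the parameters.

*Step 6: normalization of $\lambda$.* Differentiating (3.3) in $p_\ell$ shows that $K_{i\ell}'$, as a function of $x_i$, lies in $\rho_i\mathfrak v_\lambda+\mathbb C$. Hence $K_{i\ell}''''=\lambda(\alpha_i,u)^2K_{i\ell}''$. The same equation holds with $\lambda(\alpha_\ell,u)$, and $K_{i\ell}''\not\equiv0$ because of the pole. So $\lambda^2$ depends on $u$ only. The change $u=U(v)$ replaces $\lambda$ by $\lambda/U_v$, and brings it to 0 or 1. ∎

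The residues determine the dependence of $K_{ij}$ on $x_i,x_j$ almost completely.

**Proposition 3.3.** *Let $\mathcal L$ be closed and non-degenerate, with simple poles and residues (3.2). Then $\kappa$ and $\nu_i$ are independent of $u$. With $\bar q_i=q_i-c_i(\alpha_i,u)$,*

$$
K_{ij}=\rho_i\rho_jf-w\,(\dot c_j\bar q_i+\dot c_i\bar q_j+c_i\dot c_j)+\beta_{ij}\bar q_i-\beta_{ji}\bar q_j+e_{ij}. \tag{3.5}
$$

*The functions $\beta_{ij},e_{ij}$ depend only on $\alpha_i,\alpha_j,u$. The function $f=f(\alpha_i,\alpha_j,u,w)$ is the same for all pairs, lies in $\mathfrak v_\lambda$ as a function of $w$, and has residue $\kappa\,\omega_\lambda$. Moreover*

$$
c_i\dot c_j=c_j\dot c_i, \tag{3.6}
$$

*and $\dot c_i=0$ if $\lambda=1$.*

*Proof.* By Lemma 3.2, $\mathfrak s_{ij}$ consists of the pairs $(\rho_iv,\rho_jv)$ with $v\in\mathfrak v_\lambda$.

Differentiate (3.3) in $q_\ell$ and fix $x_\ell,\alpha_\ell$. This gives $\dot\Omega_{ij}=\{\Omega_{ij},\chi_i+\chi_j\}$, where $\chi_i$ and $\chi_j$ are functions on $M_i$ and $M_j$. Thus, as $u$ varies, $\Omega_{ij}$ changes by a product of local symplectic maps. Such maps respect $\mathfrak s_{ij}$, its lift and its Killing form. They therefore preserve $\kappa$, $\epsilon_{ij}$ and the Casimir values $\nu_i^2,\nu_j^2$. Only $c_i,c_j$ can depend on $u$, so

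$$
\dot\Omega_{ij}=-\{\Omega_{ij},\,\dot c_ip_i+\dot c_jp_j\}.
$$

Put $\tilde K_{ij}=K_{ij}+q_j\dot c_ip_i-q_i\dot c_jp_j$. Equation (3.3) now says that $(\tilde K_{i\ell},\tilde K_{j\ell})\in\mathfrak s_{ij}$ when $\alpha_i=\alpha_j$. Applying this in both arguments of $\tilde K_{ij}$, we get

$$
\tilde K_{ij}=\rho_i\rho_jf_{ij}(p_i,p_j)+\rho_ib_{ij}(p_i)-\rho_jb_{ji}(p_j)+\tilde e_{ij},
$$

with $f_{ij}\in\mathfrak v_\lambda\otimes\mathfrak v_\lambda$ and $b_{ij}\in\mathfrak v_\lambda$. It also shows that $f_{i\ell}$ and $f_{j\ell}$ are the same function. By antisymmetry, all the $f_{ij}$ are the same function.

Finally,

$$
(\partial_{p_i}+\partial_{p_j})\tilde K_{ij}=\dot c_i\bar q_j-\dot c_j\bar q_i+c_j\dot c_i-c_i\dot c_j .
$$

Comparison of coefficients shows that $f$ depends on $p_i,p_j$ only through $w$, that $b_{ij}'=-\dot c_j$, and that (3.6) holds. Substitution gives (3.5). If $\lambda=1$, no element of $\mathfrak v_\lambda$ has a non-zero constant derivative, so $\dot c_j=0$. ∎

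## 4. Classification of the closed 2-forms

Let $\sigma,\zeta,\wp$ be the Weierstrass functions of an arbitrary lattice.

**Theorem 4.1.** *A non-degenerate 2-form (2.1) is closed if and only if it is locally equivalent to one with*

$$
K_{ij}=D_iD_jf,\qquad D_i=q_i+\nu_i(\alpha_i)\,\partial_{p_i}, \tag{4.1}
$$

*where the $\nu_i$ are arbitrary functions and $f$ is one of the following:*

$$
\begin{aligned}
&\text{I.}&& f=\frac{\sigma(u+a)\,e^{w}+\sigma(u-a)\,e^{-w}}{2\,\sigma(u)\,\sigma(a)}-\zeta(a),\\
&\text{II.}&& f=(\cosh w-1)\coth a+\sinh w\,\coth u,\\
&\text{III.}&& f=\frac{\cosh w-1}{a}+\frac{\sinh w}{u},\\
&\text{IV.}&& f=\frac{\cosh w-\cosh a}{\sinh a},\\
&\text{V.}&& f=\frac{\cosh w-1}{a},\\
&\text{VI.}&& f=\frac{w^2}{2a}.
\end{aligned}
$$

*All these 2-forms are non-degenerate, and forms of different types are inequivalent.*

Write $f_{ij}=f(\alpha_i,\alpha_j,u,p_i-p_j)$. For $K_{ij}$ of the form (3.5), the coefficient of $q_iq_jq_\ell$ in $Y_{ij\ell}$ is

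$$
y_{ij\ell}=\sum_{\rm cyc}\Big(f_{ij}'\,(f_{j\ell}+f_{\ell i})-\dot f_{ij}\Big). \tag{4.2}
$$

The equation $y=0$ is solved in Appendix B, with the following outcome.

**Lemma 4.2.** *The functions I–VI satisfy $y=0$. Conversely, let $f$ be as in Proposition 3.3 and satisfy $y=0$. Then it reduces to one of them by (T3), (T4), changes $u=U(v)$ and shifts $p_i\to p_i+g(\alpha_i,u)$. The reduction preserves the form (3.2) of the residues.*

We also need a consequence of (2.7). Let $\mathrm S(U)$ be the Schwarzian derivative of $U$ in $v$. Then (T2), followed by the shift $g_i=-\alpha_iU_{vv}/U_v$, acts by

$$
\frac{w^2}{2a}+\mu\,a\ \longmapsto\ \frac{w^2}{2a}+\big(U_v^2\,\mu+\mathrm S(U)\big)\,a . \tag{4.3}
$$

*Proof of Theorem 4.1.*

*Sufficiency.* For (4.1), identity (3.1) gives $Y_{ij\ell}=D_iD_jD_\ell\,y_{ij\ell}$, which vanishes by Lemma 4.2. The residue is $D_iD_j\omega_\lambda$, with $\lambda=1$ for I–V and $\lambda=0$ for VI. The coefficient of $q_iq_j$ in $\Delta_{ij}$ is $\omega_\lambda'^2-\omega_\lambda\omega_\lambda''=\omega_\lambda$. So the form is non-degenerate.

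*Necessity.* Apply Propositions 3.1 and 3.3, and normalize $f$ by Lemma 4.2. Proposition 3.3 applies again to the resulting form. We may thus assume (3.5) with $f$ in the list.

By (3.6), the equations $U_{\alpha_i}=c_i(\alpha_i,U)$ are compatible. Solve them with $U(\alpha^0,v)=v$, at a point $\alpha^0$ with distinct coordinates, and perform (T2). We have

$$
\bar q_i=U_v\hat q_i,\qquad U_{v\alpha_i}=\dot c_iU_v,\qquad U_{\alpha_i\alpha_j}=c_i\dot c_j .
$$

So the last three terms of (2.6) cancel the second term of (3.5). After renaming the new variables and coefficients,

$$
K_{ij}=D_iD_jF_{ij}+\beta_{ij}q_i-\beta_{ji}q_j+e_{ij}. \tag{4.4}
$$

Here $F_{ij}$ is the image of $f$ under (2.7), and the coefficients may depend on all the $\alpha$'s.

Put $\gamma=\beta_{i\ell}-\beta_{j\ell}$. By (3.1), the expression $Y_{ij\ell}$ for (4.4) is

$$
D_iD_jD_\ell\,y_{ij\ell}-\sum_{\rm cyc}D_iD_j\big(\partial_{\alpha_\ell}F_{ij}+\gamma F_{ij}'-\dot\gamma\big)
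$$

plus terms of total degree at most one in the $q$'s, where $y$ is now formed from $F$. The cubic terms give $y=0$. The quadratic terms then give

$$
\partial_{\alpha_\ell}F_{ij}+\gamma F_{ij}'-\dot\gamma=0 . \tag{4.5}
$$

Let $\lambda=1$. Then $U=v+\sum_i\int c_i\,\mathrm d\alpha_i$, and (4.5) reads $c_\ell\dot f+\gamma f'-\dot\gamma=0$. Let $b_\pm$ be the coefficients of $e^{\pm w}$ in $f$. They satisfy $c_\ell\dot b_\pm\pm\gamma b_\pm=0$, so $c_\ell\,\partial_u(b_+b_-)=0$. In cases I–III the product $b_+b_-$ depends on $u$, and therefore all $c_\ell$ vanish. In cases IV and V the function $f$ is independent of $u$. In both situations $F_{ij}=f$ and $\gamma=0$.

Let $\lambda=0$. The shift in (4.3) preserves the form (4.4), and gives $F_{ij}=w^2/(2a)+\mu a$ with $\mu=\mathrm S(U)$. Equation (4.5) yields $\gamma=0$ and $\partial_{\alpha_\ell}\mu=0$ for every $\ell$. Since $\mu=0$ at $\alpha^0$, we again have $F_{ij}=f$.

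Thus $\beta_{ij}=\beta_j$, and $\mathcal L$ differs from the normal form by

$$
\eta=\mathrm du\wedge\sum_j\beta_j\,\mathrm d\alpha_j+\sum_{i<j}e_{ij}\,\mathrm d\alpha_i\wedge\mathrm d\alpha_j .
$$

Both 2-forms are closed and have the same $E_{ij}$, so $\mathrm d\eta=0$ on the space of $(\alpha,u)$. Locally $\eta$ is exact, and it is removed by (T1) with $G_i$ independent of $q_i$.

*Inequivalence.* The transformations only rescale $K_{ij}''$ and change its arguments. So the equation $K_{ij}'''=0$ distinguishes type VI.

For the other types, $K_{ij}''''=\lambda^2K_{ij}''$ with $\lambda\ne0$. The expression $(K_{ij}'')^2-(K_{ij}''')^2/\lambda^2$ is independent of $w$ and polynomial in $q_i,q_j$. The coefficient of $q_i^2q_j^2$ in it is

$$
J=(f'')^2-(f''')^2/\lambda^2 . \tag{4.6}
$$

Both $J$ and the differential $\mathrm du/\lambda$ at fixed $\alpha$ are invariant up to constant factors. For types I–V, $J$ equals respectively

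$$
\wp(a)-\wp(u),\qquad \frac1{\sinh^2a}-\frac1{\sinh^2u},\qquad \frac1{a^2}-\frac1{u^2},\qquad \frac1{\sinh^2a},\qquad \frac1{a^2}. \tag{4.7}
$$

The dependence on $u$ separates I, II and III from each other and from IV and V. The last two differ because the double pole forces $T$ in (T3) to be affine. ∎

**Remark 4.1.** Eliminating $w$ from (2.2) for type VI gives (1.1) with $n_i=\nu_i$, up to an exact form. The other types give its hyperbolic and elliptic relatives. □

## 5. The ABS Lagrangians and their normal forms

We recall what is needed from XNL, Sections 3–5 and Appendix A. Each ABS equation has an edge biquadratic $h_i(u,u_i)$, depending on $\alpha_i$, and a diagonal biquadratic $H_{ij}(u_i,u_j)=-H_{ji}$, depending on $\alpha_i,\alpha_j$. The $u_i$ are independent fields. Put $\mathcal H=H_{ij}/(h_ih_j)$ and $d_i=h_i\partial_{u_i}$. The Lagrangian of XNL is

$$
\begin{aligned}
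\mathcal L_{ij}={}&\frac{q_i}{h_i}\partial_ju_i-\frac{q_j}{h_j}\partial_iu_j-\mathcal H\,q_iq_j-n_in_j\,d_id_j\mathcal H\\
&-n_jq_i\Big(d_j\mathcal H+\frac{\dot h_j}{h_j}\Big)-n_iq_j\Big(d_i\mathcal H-\frac{\dot h_i}{h_i}\Big).
\end{aligned} \tag{5.1}
$$

They prove its closure relation by substitution of the equations of motion, and they show that

$$
d_i\mathcal H-\dot h_i/h_i+d_j\mathcal H+\dot h_j/h_j=0 . \tag{5.2}
$$

In their tables, $H_{ij}$ has a simple pole at $\alpha_i=\alpha_j$ with residue $-(u_i-u_j)^2$. The discriminant $r(u)=(\partial_{u_i}h_i)^2-2h_i\partial_{u_i}^2h_i$ is listed below. The coefficients of the biquadratics are rational in $\alpha_i$ for H1, H2, Q1 and Q2. They are rational in $e^{\alpha_i/2}$ for H3 and Q3, and elliptic for Q4.

**Theorem 5.1.** *The 2-forms (5.1) are non-degenerate and have the following types.*

| Equation | $r(u)$ | Type |
|---|---|---|
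| Q4 | $4(ku^4-(1+k^2)u^2+k)$ | I |
| Q3, $\delta\ne0$ | $u^2-\delta^2$ | II |
| Q2 | $16u$ | III |
| Q3 with $\delta=0$, and H3 | $u^2$ | IV |
| Q1 with $\delta\ne0$, and H2 | $4\delta^2$ and $4$ | V |
| Q1 with $\delta=0$, and H1 | $0$ | VI |

*They remain closed when the $n_i$ are replaced by arbitrary functions $n_i(\alpha_i)$. Every closed non-degenerate 2-form is locally equivalent to one obtained in this way.*

*Proof.* Put $p_i=\int^{u_i}\mathrm dt/h_i(u,t)$, so that $\partial_{p_i}=d_i$. Let $\dot p_i$ be its $u$-derivative at fixed $u_i$. Then $\partial_ju_i/h_i=\partial_jp_i-\dot p_iq_j$ and $d_i\dot p_i=-\dot h_i/h_i$. Hence (5.1) is exactly (2.1) with

$$
K_{ij}=(q_i+n_i\partial_{p_i})(q_j+n_j\partial_{p_j})f,\qquad f=\mathcal H+\dot p_i-\dot p_j .
$$

By (5.2), $f$ depends on $p_i,p_j$ only through $w$. Closure is equivalent to $y=0$, which does not involve the $n_i$. So it persists for arbitrary $n_i(\alpha_i)$.

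The residue of $f$ is $-(u_i-u_j)^2/(h_ih_j)=-2\omega_\lambda(w)$ with $\lambda^2=r(u)$. The form is therefore non-degenerate, and it has type VI exactly when $r=0$.

Let $r\not\equiv0$. Here $\kappa=-2$ and $c_i=0$. So the reduction of Section 4 changes $\alpha$ by an affine map and replaces $u$ by a constant multiple of $\xi=\int\mathrm du/\sqrt r$. It remains to compare $J$ with (4.7).

For a polynomial $P(u_i)$ of degree at most two, direct differentiation gives

$$
(d_i^2-r)(P/h_i)=h_i\,\partial_{u_i}^2P-\partial_{u_i}P\,\partial_{u_i}h_i+P\,\partial_{u_i}^2h_i .
$$

The right-hand side is independent of $u_i$, and it equals $-\dot r/2$ when $P=\dot h_i$. Since $f'=d_i\mathcal H-\dot h_i/h_i$, it follows that $f'''=rf'+\dot r/2$. Therefore

$$
J=(f'')^2-r\,(f')^2-\dot r\,f'-\frac{\dot r^2}{4r}.
$$

The denominators of $f'$ and $f''$ are products of powers of $h_i,h_j$, whereas $J$ is independent of $u_i,u_j$. So $J$ is rational in $u$. Apart from the point $u=0$ in the case of H3, its finite poles are precisely the simple zeros of $r$.

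For Q2, Q3 with $\delta\ne0$, and Q4, the function $J$ thus depends on $u$, and the type is I, II or III. In the remaining cases $J$ is entire in $\xi$, and the type is IV or V. The rational, exponential or elliptic dependence on $\alpha_i$ now fixes the type as stated.

Finally, we show that every modulus in type I occurs. Let $\Lambda$ be the period lattice of $\xi$ for Q4. The poles of $J$ in $\xi$ include a coset of $\frac12\Lambda$, coming from the four zeros of $r$. They include at most two further points modulo $\Lambda$, coming from $u=\infty$. By (4.7) the poles form a coset of a lattice, so this lattice is $\frac12\Lambda$. As $k$ varies, $\Lambda$ takes every shape, and its scale is adjusted by rescaling $\alpha$, $u$ and $\mathcal L$. The last assertion now follows from Theorem 4.1. ∎

**Remark 5.1.** The equivalence used here acts on $u$ by point transformations. Systems of different types may still be related by other transformations. For example, Tsoubelis & Xenitidis (2009) associate a single system with H1, H2 and Q1. □

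## Appendix A. Proof of Lemma 3.2

Denote the points of the two factors by $x$ and $z=(z_1,z_2)$. Let $X,Z$ be the Hamiltonian vector fields of $\phi,\psi$, so that $X\Omega+Z\Omega=0$. If $Z=0$, then $X$ annihilates the independent functions $\partial_{z_1}\Omega,\partial_{z_2}\Omega$, and so $X=0$. The other projection is treated in the same way.

Choose a point $b$ such that $\Omega(\cdot,b)$ is not constant and the functions $\xi_s=\partial_{z_s}\Omega(\cdot,b)$ are local coordinates. The pairs with $Z(b)=0$ form a subspace of codimension at most 2. For such a pair, differentiation in $z_s$ at $b$ gives

$$
X\xi_s=-\sum_t\partial_{z_s}Z^t(b)\,\xi_t .
$$

Thus $X$ is linear in $\xi$. Its matrix $L$ is trace-free because $Z$ is Hamiltonian.

All these fields annihilate $\Omega(\cdot,b)$. Any two of them are therefore parallel, so $\det(L\xi,\tilde L\xi)\equiv0$. This determinant is, up to sign, the Poisson bracket of the quadratic Hamiltonians of $L$ and $\tilde L$. Hence the two matrices commute, and commuting elements of $\mathfrak{sl}_2$ are proportional. The subspace has dimension at most 1, and $\dim\mathfrak s\le3$. ∎

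## Appendix B. Proof of Lemma 4.2

Since $\kappa$ is independent of $u$, we can make $\kappa=1$ by (T3). We use the indices $1,2,3$.

### (a) The case $\lambda=1$

By antisymmetry,

$$
f_{12}=\tfrac12\Phi_{12}\,e^w-\tfrac12\Phi_{21}\,e^{-w}-Z_{12},\qquad Z_{21}=-Z_{12}.
$$

Here $\Phi_{12}=\Phi(\alpha_1,\alpha_2,u)$, and near the diagonal

$$
\Phi_{12}=\alpha_{12}^{-1}+\phi(\alpha_2,u)+O(\alpha_{12}),\qquad Z_{12}=\alpha_{12}^{-1}+O(\alpha_{12}).
$$

Collecting exponentials in (4.2), we find that $y=0$ is equivalent to

$$
\dot\Phi_{12}=\Phi_{12}(Z_{13}+Z_{32})-\Phi_{13}\Phi_{32},\qquad \dot Z_{12}+\dot Z_{23}+\dot Z_{31}=0 . \tag{B.1}
$$

Types I–III have $\Phi=\sigma(u+a)/(\sigma(u)\sigma(a))$ and $Z=\sigma'(a)/\sigma(a)$, where $\sigma(x)$ is the Weierstrass function, $\sinh x$ or $x$. For them (B.1) is the classical identity

$$
\zeta(a)+\zeta(b)+\zeta(u)-\zeta(a+b+u)=\frac{\sigma(a+b)\,\sigma(a+u)\,\sigma(b+u)}{\sigma(a)\,\sigma(b)\,\sigma(u)\,\sigma(a+b+u)}
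$$

or one of its degenerations. Types IV and V have $\Phi=1/\sigma(a)$ and $Z=\sigma'(a)/\sigma(a)$, with $\sigma(x)=\sinh x$ or $x$. For them (B.1) is the addition formula $\sigma(a+b)=\sigma'(a)\sigma(b)+\sigma(a)\sigma'(b)$.

For the converse, let $\alpha_3\to\alpha_2$ and $\alpha_3\to\alpha_1$ in (B.1). This gives

$$
\dot\Phi_{12}=\Phi_{12}\big(Z_{12}-\phi(\alpha_2,u)\big)-\partial_{\alpha_2}\Phi_{12}
=\Phi_{12}\big(Z_{12}-\phi(\alpha_1,u)\big)+\partial_{\alpha_1}\Phi_{12}. \tag{B.2}
$$

A shift by $g(\alpha,u)$ multiplies $\Phi_{12}$ by $e^{g_1-g_2}$, adds $\dot g_1-\dot g_2$ to $Z_{12}$, and adds $\partial_\alpha g$ to $\phi$. Use it to make $\phi=0$. Then (B.2) shows that $\Phi$, and hence $Z$, depends only on $a=\alpha_{12}$ and $u$.

By (B.1), $\dot Z$ is additive in $a$, and so linear in $a$. A further shift $g=\alpha\,g_0(u)$ therefore makes $Z=Z(a)=a^{-1}+O(a^3)$, with $\phi=g_0(u)$. Write

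$$
Z=s'/s,\qquad s(a)=a+O(a^5),\qquad \phi=\dot\tau/\tau .
$$

By (B.2), the product $\Phi\,s(a)\tau(u)$ is a function of $u+a$. Its value at $a=0$ gives

$$
\Phi=\frac{\tau(u+a)}{\tau(u)\,s(a)} .
$$

Next let $\alpha_2\to\alpha_1$ in (B.1). We obtain $\Phi(a)\Phi(-a)=Z'(a)-\dot\phi$. With $W(u)=-\dot\phi$, this reads

$$
\frac{\tau(u+a)\,\tau(u-a)}{\tau(u)^2}=-s(a)^2\big(Z'(a)+W(u)\big). \tag{B.3}
$$

The coefficient of $a^4$ is $W^2/2-\ddot W/12$ on the left and a constant on the right. Hence $\ddot W=6W^2-g_2/2$ for some constant $g_2$.

Suppose that $W$ is not constant. After a translation of $u$, we have $W=\wp(u)$, where $\wp$ may be degenerate. Then $\tau=\sigma(u)e^{cu}$ up to a constant factor, and the left side of (B.3) is $\sigma(a)^2(\wp(a)-\wp(u))$. Comparing the coefficients of $\wp(u)$ gives $s=\sigma$. The shift $g=-c\alpha$ removes $c$.

If $\wp$ is not degenerate, this is type I. Otherwise $\sigma(x)$ is $x$, or a Gaussian multiple of $\sinh(bx)/b$. A shift proportional to $\alpha u$ removes the Gaussian, and a rescaling of $\alpha$, $u$ and $\mathcal L$ makes $b=1$. We obtain types III and II.

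Suppose that $W$ is constant. Then $\phi$ is affine in $u$, and the shift $g=-\alpha\phi(u)$ makes $\tau=1$. The new $Z$ is still odd and independent of $u$. For the corresponding odd function $s$, equation (B.3) becomes $s'^2-ss''=1$. Differentiation shows that $s''/s$ is constant. So $s=\sinh(ba)/b$ or $s=a$, which after rescaling are types IV and V.

### (b) The case $\lambda=0$

Write $f_{12}=\frac12A_{12}w^2+B_{12}w+C_{12}$. Here $A$ and $C$ are antisymmetric, $B$ is symmetric, and $A_{12}-\alpha_{12}^{-1}$, $B$, $C$ are holomorphic. We collect the terms of (4.2) by their degree in the three differences $w_{ij}=p_i-p_j$, whose cyclic sum is zero.

The cubic terms give $A_{12}A_{23}+A_{23}A_{31}+A_{31}A_{12}=0$. So $1/A_{12}=t(\alpha_1,u)-t(\alpha_2,u)$ for some function $t$, and the residue forces $A_{12}=1/\alpha_{12}$.

The quadratic terms are then

$$
\tfrac12\sum_{\rm cyc}A_{12}(B_{23}-B_{31})(w_{31}^2-w_{23}^2).
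$$

The three squares are linearly independent, so these terms vanish exactly when $\sum_{\rm cyc}\alpha_{12}B_{12}=0$. Hence $\alpha_{12}B_{12}=g(\alpha_2,u)-g(\alpha_1,u)$ for some $g$, and the shift by $g$ makes $B=0$.

The linear terms now require $(C_{23}+C_{31})/\alpha_{12}$ to be invariant under cyclic permutations. Call its value $-\mu$. Adding the three relations gives $C_{12}+C_{23}+C_{31}=0$. Thus $C_{ij}=\mu\,\alpha_{ij}$ for all three pairs, and $\mu$ depends on $u$ only. The constant term of (4.2) then vanishes as well. In particular, type VI is a solution.

By (4.3), any solution $U(v)$ of $\mathrm S(U)=-U_v^2\,\mu(U)$ reduces $f$ to type VI.

The transformations used in (a) and (b) preserve $\lambda$ and send each $\rho_i$ to a multiple of an operator of the same form. They therefore preserve (3.2). ∎

## References

Adler, V. E., Bobenko, A. I. & Suris, Yu. B. 2003 Classification of integrable equations on quad-graphs. The consistency approach. *Commun. Math. Phys.* **233**, 513–543.

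Belavin, A. A. & Drinfeld, V. G. 1982 Solutions of the classical Yang–Baxter equation for simple Lie algebras. *Funct. Anal. Appl.* **16**, 159–180.

Bobenko, A. I. & Suris, Yu. B. 2002 Integrable systems on quad-graphs. *Int. Math. Res. Not.* **2002**, 573–611.

Caudrelier, V., Stoppato, M. & Vicedo, B. 2024 Classical Yang–Baxter equation, Lagrangian multiforms and ultralocal integrable hierarchies. *Commun. Math. Phys.* **405**. arXiv:2201.08286.

Etingof, P. & Varchenko, A. 1998 Geometry and classification of solutions of the classical dynamical Yang–Baxter equation. *Commun. Math. Phys.* **192**, 77–120.

Felder, G. 1995 Conformal field theory and integrable systems associated to elliptic curves. In *Proc. ICM Zürich 1994*, pp. 1247–1255. Basel: Birkhäuser.

Ferapontov, E. V. & Vermeeren, M. 2025 Lagrangian multiforms and dispersionless integrable systems. *Lett. Math. Phys.* arXiv:2503.22615.

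Lobb, S. & Nijhoff, F. 2009 Lagrangian multiforms and multidimensional consistency. *J. Phys. A* **42**, 454013.

Nijhoff, F., Hone, A. & Joshi, N. 2000 On a Schwarzian PDE associated with the KdV hierarchy. *Phys. Lett. A* **267**, 147–156.

Nijhoff, F. W. & Walker, A. J. 2001 The discrete and continuous Painlevé VI hierarchy and the Garnier systems. *Glasgow Math. J.* **43A**, 109–123.

Nijhoff, F., Zhang, C. & Zhang, D.-J. 2026 Lagrangian multiforms for the Landau–Lifschitz and Krichever–Novikov hierarchies. arXiv:2612.49856.

Sleigh, D., Nijhoff, F. & Caudrelier, V. 2023 Lagrangian multiforms for Kadomtsev–Petviashvili (KP) and the Gelfand–Dickey hierarchy. *Int. Math. Res. Not.* **2023**, 1420–1460.

Suris, Yu. B. & Vermeeren, M. 2016 On the Lagrangian structure of integrable hierarchies. In *Advances in Discrete Differential Geometry*, pp. 347–378. Berlin: Springer.

Tsoubelis, D. & Xenitidis, P. 2009 Continuous symmetric reductions of the Adler–Bobenko–Suris equations. *J. Phys. A* **42**, 165203.

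Xenitidis, P., Nijhoff, F. & Lobb, S. 2011 On the Lagrangian formulation of multidimensionally consistent systems. *Proc. R. Soc. A* **467**, 3295–3317. arXiv:1008.1952.
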